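\documentclass[11pt,letterpaper]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{mechanism}{Mechanism}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\err}{\mathrm{Err}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{Nearly Tight Bounds for Strategyproof\\ Minimax Location on Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study randomized mechanisms without payments that place one facility on a network, with the aim of minimizing the maximum cost of $n$ strategic agents. A dictatorship has approximation ratio two. Alon, Feldman, Procaccia and Tennenholtz proved that on some trees no strategyproof mechanism does better than $2-O(2^{-\sqrt{\log n}})$.

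We determine, up to a logarithmic factor, how far below two one can go. Every network has a strategyproof mechanism with ratio $2-\Omega(1/n)$, and on some networks no strategyproof mechanism does better than $2-O(\log n/n)$. On trees we raise the lower bound to $2-O(n^{-1/9})$ and reduce the upper bound to $2-\Omega(n^{-2/3}/\log n)$, so trees are strictly easier than general networks. On a circle we attain the optimal ratio $3/2$ with a group strategyproof mechanism, which answers a question of the same authors.
\end{abstract}

\section{Introduction}

A facility is to be placed on a network that is shared by $n$ agents. Each agent has a private ideal location, and its cost is the distance from that location to the facility. The network may be a system of roads or of communication links, and the facility an emergency service or a server. In such applications the natural target is the \emph{maximum cost}, that is, the cost of the agent who is served worst.

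A \emph{mechanism} collects reports of the ideal locations and chooses a location for the facility, possibly at random. It makes no payments. It is \emph{strategyproof} (SP) if no agent can reduce its expected cost with a false report, and \emph{group strategyproof} (GSP) if no coalition can reduce the expected costs of all its members. The optimal location can be manipulated, so one asks for the best approximation ratio that is compatible with these requirements.

Placing the facility at the report of one fixed agent gives ratio two on any network, and deterministic SP mechanisms cannot do better. The question is therefore how much is gained by randomization.

\paragraph{Related work.}
The model is due to Schummer and Vohra~\cite{SV02}, who studied deterministic mechanisms. Procaccia and Tennenholtz~\cite{PT13} showed that on a line the optimal randomized ratio is $3/2$, and that a GSP mechanism attains it.

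The closest work to ours is that of Alon, Feldman, Procaccia and Tennenholtz~\cite{AFPT09,AFPT10}. On a circle they obtained ratio $3/2$ with a mechanism that is SP but not GSP, and in~\cite{AFPT09} they asked whether a GSP mechanism can match it. On trees they proved an upper bound of $2-2/(n+2)$ and a lower bound of $2-O(2^{-\sqrt{\log n}})$. The latter is also their lower bound for general networks, where their upper bound is two. To our knowledge, none of these bounds has been improved since.

Recent progress on the maximum cost concerns Euclidean space. There, mixing a random dictator with the centroid, as in Feldman and Wilf~\cite{FW13}, gives ratio $2-1/n$~\cite{TYZ20}. Gomes et al.~\cite{GKSS26} improved the lower bound to a constant above $3/2$. Hastings and Ivkov~\cite{HI26}, Barak and Talgam-Cohen~\cite{BT26}, and Nguyen, Perotin and Simon~\cite{NPS26} showed that the optimal ratio tends to two as $n$ and the dimension grow. In terms of $n$, the bound of~\cite{HI26} is $2-\exp(-\Omega(\log^{1/3}n))$. Gomes et al.\ also give a GSP $3/2$-approximation for agents on a circle, but in a different model: distances are Euclidean and the facility may be anywhere in the plane. For the sum of the costs on a circle, see~\cite{Meir19,RD25}.

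\paragraph{Our results and techniques.}

\begin{table}[t]
\centering
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|c|}
\cline{3-5}
\multicolumn{2}{c|}{} & \textbf{General} & \textbf{Tree} & \textbf{Circle}\\
\hline
\textbf{Known} & UB & $2$ & $2-\frac{2}{n+2}$ & $3/2$ SP\\
\cite{AFPT09,PT13} & LB & $2-O(2^{-\sqrt{\log n}})$ & $2-O(2^{-\sqrt{\log n}})$ & $3/2$\\
\hline
\textbf{New} & UB & $2-\frac{1}{35n}$ (Thm~\ref{thm:gen_ub}) & $2-\Omega\big(\frac{n^{-2/3}}{\log n}\big)$ (Thm~\ref{thm:tree_ub}) & $3/2$ GSP (Thm~\ref{thm:circle})\\
 & LB & $2-O\big(\frac{\log n}{n}\big)$ (Thm~\ref{thm:gen_lb}) & $2-O(n^{-1/9})$ (Thm~\ref{thm:tree_lb}) & \\
\hline
\end{tabular}
\caption{Upper bounds (UB) and lower bounds (LB) on the approximation ratio of randomized SP mechanisms for the maximum cost of $n$ agents.}
\label{tab:results}
\end{table}

Table~\ref{tab:results} compares the new bounds with the known ones. Our main result is the following pair of theorems, from Section~\ref{subsec:gen}.
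\medskip

\noindent\textbf{Theorem~\ref{thm:gen_ub}.} Every network has an SP mechanism with approximation ratio at most $2-\frac{1}{35n}$.
\medskip

\noindent\textbf{Theorem~\ref{thm:gen_lb}.} For every $n\geq 2$ there is a network on which every SP mechanism has approximation ratio at least $2-O\big(\frac{\log n}{n}\big)$.
\medskip

The upper bound mixes a random dictator with a rule that no agent can exploit by much. This idea underlies the tree mechanism of~\cite{AFPT09}, and it appears in another setting in~\cite{NST12}. The obstacle on a general network is that a tiny change of one report can move the optimal location a long way. We avoid it by giving each agent an independent random threshold, and taking the first point of a fixed list that meets all the thresholds.

The earlier bounds that tend to two repeatedly split a cluster of agents, and lose a constant fraction of the cluster in each round. Our lower bound takes another route. It divides the agents into pairs and puts the pairs in independent random states, so that the mechanism cannot favor any one of them. What remains is an impossibility result for two agents.

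Section~\ref{subsec:tree} treats trees. Theorem~\ref{thm:tree_lb} makes the lower bound polynomial, by a sharper analysis of the splitting construction of~\cite{AFPT09}. Theorem~\ref{thm:tree_ub} shows that $2-\Theta(1/n)$ is not the answer on trees. Section~\ref{subsec:circle} settles the question about the circle.
\medskip

\noindent\textbf{Theorem~\ref{thm:circle}.} On a circle, Mechanism~\ref{mech:circle} is GSP and has approximation ratio at most $3/2$.

\paragraph{Open problems.}
We do not determine the exact order of the gap to two on general networks: a factor of $\log n$ separates Theorems~\ref{thm:gen_ub} and~\ref{thm:gen_lb}. On trees we show that the gap is $n^{-\Theta(1)}$, but we only place the exponent between $1/9$ and $2/3$.

\section{Preliminaries}

A \emph{network} $G$ is a finite connected graph whose edges are intervals of positive length. Agents and the facility may occupy any point of $G$, and $d$ denotes shortest-path distance. A \emph{tree} is a network without cycles, and a \emph{circle} is a network that consists of one cycle.

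The agents are $N=\{1,\ldots,n\}$, and a \emph{profile} is a vector $\bx\in G^n$. A mechanism $f$ assigns to each profile a probability distribution on $G$. For a distribution $P$ and a point $z$, let $\cost(P,z)=\E_{y\sim P}[d(y,z)]$. The mechanism is SP if
$$
\cost(f(\bx),x_i)\leq\cost(f(x_i',\bx_{-i}),x_i)
$$
for all $\bx$, $i$ and $x_i'$. As in~\cite{AFPT09}, it is GSP if for every profile and every joint misreport of a nonempty coalition, the cost of some member does not decrease.

Let $\mc(y,\bx)=\max_i d(y,x_i)$ and $\opt(\bx)=\min_y\mc(y,\bx)$. A mechanism has \emph{approximation ratio} at most $\rho$ if $\E_{y\sim f(\bx)}[\mc(y,\bx)]\leq\rho\cdot\opt(\bx)$ for all $\bx$.

The \emph{Random Dictator} returns the report of a uniformly random agent. Its ratio is at most two by the triangle inequality, and a misreport at distance $\delta$ from the truth raises the cost of the liar by exactly $\delta/n$.

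We also use an observation from~\cite{AFPT09}. If $f$ is SP and several agents located at $z$ change their reports, then $\cost(f(\cdot),z)$ does not decrease. To see this, move them one at a time.

\section{Maximum Cost}

We begin with arbitrary networks, and then turn to trees and to the circle.

\subsection{Randomized Mechanisms on General Graphs}
\label{subsec:gen}

Fix a sequence $y_1,y_2,\ldots$ that is dense in $G$. The following mechanism is not SP, but the gain from a lie is at most proportional to the size of the lie.

\begin{mechanism}[Random Thresholds]
\label{mech:rt}
Given $\bx$, let $r=\opt(\bx)$. If $r=0$, return the common location. Otherwise:
\begin{enumerate}
\item Draw $\lambda$ uniformly from $[0,1)$. Let $s$ be the smallest number of the form $(5/4)^{j+\lambda}$, $j\in\mathbb{Z}$, that is at least $r$.
\item Draw $t_1,\ldots,t_n$ independently and uniformly from $(s,5s/4]$.
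\item Return the first $y_k$ such that $d(y_k,x_i)\leq t_i$ for all $i\in N$.
\end{enumerate}
\end{mechanism}

Such a $y_k$ exists because every threshold exceeds $r$. We denote the mechanism by $\rt$. Its output always has maximum cost at most $25r/16$.

\begin{lemma}
\label{lem:rt}
Let $\bx'=(x_i',\bx_{-i})$ and $\delta=d(x_i,x_i')$. Then $\cost(\rt(\bx),x_i)-\cost(\rt(\bx'),x_i)\leq14\delta$.
\end{lemma}

\begin{proof}
Let $r=\opt(\bx)$ and $r'=\opt(\bx')$, so that $|r-r'|\leq\delta$. The truthful cost is at most $25r/16$, so we may assume that $\delta<r/5$. Use the same $\lambda$ in both runs. The two values of $s$ differ with probability at most
$$
\frac{|\ln(r/r')|}{\ln(5/4)}\leq\frac{5\delta}{4r\ln(5/4)} ~~ .
$$
After multiplying by $25r/16$, we see that this event contributes at most $9\delta$ to the difference.

Now condition on a common value of $s$, and use the same thresholds in both runs. We show that the expected difference is at most $5\delta$. This is clear if $\delta\geq s/4$, so suppose that $\delta<s/4$. Fix $t_j$ for all $j\neq i$. Let $y(t)$ and $y'(t)$ be the outputs for $\bx$ and $\bx'$ when $t_i=t$, and let $\phi(t)=d(y(t),x_i)$. We claim that
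$$
d(y'(t),x_i)\geq\phi(t-\delta)\qquad\text{whenever } t-\delta>s ~~ .
$$
Indeed, $y(t-\delta)$ is within distance $t$ of $x_i'$, so $y'(t)$ either equals it or precedes it in the sequence. In the second case $y'(t)$ was rejected in the truthful run with threshold $t-\delta$. Only agent $i$ can have caused this, so $d(y'(t),x_i)>t-\delta\geq\phi(t-\delta)$.

By the claim, the expected difference is at most
$$
\frac{4}{s}\left(\int_s^{5s/4}\phi(t)\,dt-\int_s^{5s/4-\delta}\phi(t)\,dt\right)\leq\frac4s\cdot\delta\cdot\frac{5s}{4}=5\delta ~~ . \qedhere
$$
\end{proof}

\begin{theorem}
\label{thm:gen_ub}
Every network has an SP mechanism with approximation ratio at most $2-\frac{1}{35n}$.
\end{theorem}

\begin{proof}
Run Mechanism~\ref{mech:rt} with probability $q=1/(14n+1)$, and the Random Dictator otherwise. A lie of size $\delta$ gains at most $14q\delta$ in the first branch, and loses $(1-q)\delta/n=14q\delta$ in the second. The ratio is at most $2-7q/16\leq2-1/(35n)$.
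\end{proof}

The same proof applies in every compact metric space. Our next theorem shows that the bound is almost the best possible.

\begin{theorem}
\label{thm:gen_lb}
For every $n\geq2$ there is a network on which every SP mechanism has approximation ratio at least $2-O\big(\frac{\log n}{n}\big)$.
\end{theorem}

Here is the idea. Agents sit at \emph{terminals}, and terminals of different pairs of agents are at distance two. To improve on ratio two, a mechanism must use \emph{candidates}, whose distances from the agents range from one to three. The two agents of a pair disagree on a binary decision about the candidate, and the location of each agent encodes its stake in that decision.

An agent with stake one must win more than half of the time against a partner with stake about $1/n$. When both stakes are about $1/n$, they cannot both win that often. So doubling one's stake must, on average, raise one's chance of winning. This invites exaggeration, and there are two ways to deter it. One is to put probability on the terminals of the pair, but only $O(1/n)$ is available for a typical pair. The other is to raise the costs of both agents. This fails because the pair can face one decision after another, while costs are bounded. Hence each of the $O(\log n)$ doublings is worth only $O(1/n)$ on average.

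The proof appears in Appendix~\ref{app:gen_lb}. It uses the approximation guarantee only to bound the expected cost of each agent. The theorem therefore holds also for the ex-ante objective $\max_i\cost(f(\bx),x_i)$ studied in~\cite{BT26}.

\subsection{Randomized Mechanisms on Trees}
\label{subsec:tree}

Let $G$ be a tree. The \emph{barycenter} $b(\pi)$ of a distribution $\pi$ on $G$ is the unique point $y$ that minimizes $\E_{z\sim\pi}[d(y,z)^2]$. Feldman and Wilf~\cite{FW13} mix the uniform distribution on the reports with its barycenter. This gives an isolated agent weight only $1/n$. We let the weights grow with distance, somewhat as in the two-facility mechanism of Lu et al.~\cite{LSWZ10}, but slowly enough that exaggeration does not pay.

\begin{mechanism}[Weighted Barycenter]
\label{mech:tree}
Fix $p\in(0,1/2)$ and let $\kappa=\frac1{10}n^{-1/(1+p)}$. Given $\bx$, return the common location if all reports coincide. Otherwise:
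\begin{enumerate}
\item For $j\geq2$ let $d_j=d(x_1,x_j)$, and let $\|d\|=\big(\sum_{j\geq2}d_j^{1+p}\big)^{1/(1+p)}$.
\item Let $q_j=\kappa\,(d_j/\|d\|)^p$ for $j\geq2$, and let $q_1=1-\sum_{j\geq2}q_j$. Let $\pi$ be the distribution that gives weight $q_j$ to $x_j$ for each $j\in N$.
\item Return $b(\pi)$ with probability $1/2-p$, and a sample from $\pi$ with probability $1/2+p$.
\end{enumerate}
\end{mechanism}

H\"older's inequality gives $\sum_{j\geq2}q_j\leq\kappa n^{1/(1+p)}=1/10$, so $\pi$ is indeed a distribution.

\begin{theorem}
\label{thm:tree_ub}
On every tree, Mechanism~\ref{mech:tree} is SP and has approximation ratio at most $2-\frac{1-2p}{30}\,n^{-1/(1+p)}$. For $n\geq8$ and $p=\frac12-\frac1{\log_2n}$, this is $2-\Omega(n^{-2/3}/\log n)$.
\end{theorem}

The proof is in Appendix~\ref{app:tree_ub}. Together with Theorem~\ref{thm:gen_lb}, it shows that for large $n$ the worst network is strictly harder than every tree. Still, the gain on trees is polynomially small.

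\begin{theorem}
\label{thm:tree_lb}
For every $n\geq2$ there is a tree on which every SP mechanism has approximation ratio at least $2-O(n^{-1/9})$.
\end{theorem}

As in~\cite{AFPT09}, we repeatedly spread a cluster of agents over the children of its vertex. The new step is to move the agents by less than the distance that would make this vertex the center of the profile. The approximation guarantee then bounds the probability that the facility lies beyond the vertex, and constant branching suffices. The details are in Appendix~\ref{app:tree_lb}.

\subsection{Randomized Mechanisms on a Circle}
\label{subsec:circle}

Let $G$ be a circle of circumference one. On an interval, the \emph{Left-Right-Middle (LRM) Mechanism} returns each of the two extreme reports with probability $1/4$, and their midpoint with probability $1/2$. It is GSP and has ratio $3/2$, and no SP mechanism has a smaller ratio on a line~\cite{PT13}. That lower bound carries over to the circle~\cite{AFPT09}.

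We follow~\cite{AFPT09} in using LRM when the reports fit in a semicircle. In the other case we use a lottery to which all agents are indifferent.

\begin{mechanism}
\label{mech:circle}
Given $\bx$:
\begin{enumerate}
\item If the reports lie in a closed semicircle, run LRM on a shortest arc that contains them.
\item Otherwise, take an optimal location, and return it or its antipode, each with probability $1/2$.
\end{enumerate}
\end{mechanism}

\begin{theorem}
\label{thm:circle}
On a circle, Mechanism~\ref{mech:circle} is GSP and has approximation ratio at most $3/2$.
\end{theorem}

\begin{proof}
In the first case, $\opt$ is half the length of the arc, and the ratio is that of LRM. In the second case $\opt>1/4$, and the expected maximum cost is at most $\frac12\opt+\frac14<\frac32\opt$.

For group strategyproofness we first compute costs. In the second case every point of $G$ has cost exactly $1/4$. In the first case, let the arc have midpoint $c$ and length $2\ell\leq1/2$, and consider a point at distance $u$ from $c$. If $u\leq\ell$, its cost is $(u+\ell)/2\leq1/4$. If $u\geq1/4$, its cost is $\frac u2+\frac14\min\{2u,1-2\ell\}\geq1/4$. In particular, under truthful reports every agent has cost at most $1/4$.

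Suppose that all members of a coalition gain by changing $\bx$ to $\bx'$. Their new costs are below $1/4$. So $\bx'$ falls in the first case, and the true location of each member is at distance less than $1/4$ from the midpoint $c'$ of the arc used for $\bx'$. The other agents lie on that arc. Hence the closed semicircle $I$ centered at $c'$ contains all points of $\bx$ and of $\bx'$, and some point of $\bx$ is interior to $I$.

It follows that the shortest arc containing $\bx$ is unique and lies in $I$. The mechanism thus acts on both profiles as LRM on the interval $I$, where distances agree with those of $G$. This contradicts the fact that LRM is GSP.
\end{proof}

\appendix

\section{Proof of Theorem~\ref{thm:gen_lb}}
\label{app:gen_lb}

We may assume that $n\geq4$. We first pass from networks to finite metric spaces. Call a mechanism on a finite metric space $X$ \emph{$\eps$-good} if it is SP and $\cost(f(\bx),x_i)\leq(2-\eps)\opt(\bx)$ for all $\bx\in X^n$ and $i\in N$. Here both the output and the optimum range over $X$, and $0\leq\eps\leq1$.

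\begin{lemma}
\label{lem:reduction}
If every network has an SP mechanism with ratio at most $2-\eps$, then every finite metric space has an $\eps$-good mechanism.
\end{lemma}

\begin{proof}
Let $X$ have diameter $\Delta$, and let $M\in\mathbb{N}$. Let $G_M$ have vertex set $X^M$. Join $u$ and $v$ if they differ in exactly one coordinate $k$, by an edge of length $d(u_k,v_k)/M$. The distance between any two vertices $u,v$ is then $\frac1M\sum_kd(u_k,v_k)$. In particular, $z\mapsto(z,\ldots,z)$ embeds $X$ isometrically, and $\opt$ does not increase under this embedding.

Given a profile in $X$, run the mechanism for $G_M$ on its image, round the output to a nearest vertex, and return a uniformly random coordinate of that vertex. The cost of each $z\in X$ differs by at most $\Delta/M$ from its cost in $G_M$. So the inequalities that define an $\eps$-good mechanism hold up to an additive $2\Delta/M$. The mechanisms on $X$ form a compact set, and any limit point as $M\to\infty$ is $\eps$-good.
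\end{proof}

It now suffices to construct a space $X$ on which an $\eps$-good mechanism must have $\eps=O(\log n/n)$.

\paragraph{The space.}
Set
$$
m=\lfloor n/2\rfloor,\qquad L=\lceil\log_2m\rceil,\qquad\gamma=2^{-L}\leq\frac1m,\qquad\eta=\frac\gamma m,\qquad T=\frac m\gamma ~~ .
$$
Let $s_k=2^k\gamma$ for $0\leq k\leq L$, so that $s_0=\gamma$ and $s_L=1$. Let $\Gamma=\{0,\eta,2\eta,\ldots,\gamma\}$. A \emph{stake} is an element of $\Gamma\cup\{s_0,\ldots,s_L\}$.

Let $\Sigma=\{0,1\}^T$. A \emph{type} is a function $\omega:\Sigma\to[0,1]$ of the form $\prod_{t=1}^T\omega_t$, where each factor $\omega_t(\sigma)$ is $1-s\sigma_t$ or $1-s(1-\sigma_t)$ for some stake $s$, which may depend on $t$.

The space $X$ has a \emph{candidate} $y=(y^1,\ldots,y^m)$ for each element of $\Sigma^m$, and a \emph{terminal} $(j,\omega)$ for each $j\in\{1,\ldots,m\}$ and each type $\omega$. Define
$$
d\big(y,(j,\omega)\big)=3-2\omega(y^j),\qquad d\big((j,\omega),(j,\omega')\big)=2\|\omega-\omega'\|_\infty ~~ .
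$$
Add one more terminal $z_0$, at distance one from every candidate. All remaining distances between distinct points are two.

This is a metric. The terminals form a metric space of diameter two. The distances from a candidate to two terminals lie in $[1,3]$, and differ by at most the distance between those terminals. A triangle with at least two candidates has one side of length two, and two sides with lengths in $[1,3]$.

Fix an $\eps$-good mechanism $f$ on $X$. A \emph{state} is a pair of types $x=(\omega,\omega')$. We say that \emph{pair $j$ is in state $x$} if agents $2j-1$ and $2j$ are at $(j,\omega)$ and $(j,\omega')$. If $n$ is odd, agent $n$ always stays at $z_0$. A state is \emph{agreeable} if some $\sigma$ has $\omega(\sigma),\omega'(\sigma)\geq1-\gamma$. If all pairs are in agreeable states, then $\opt\leq1+2\gamma$.

\paragraph{A random state.}
Let $Z=\sum_{k=1}^L1/s_k\leq1/\gamma$. Draw factors $\omega_1,\ldots,\omega_T$ independently, as follows. For each $1\leq k\leq L$, the factor $\omega_t$ equals $1-s_k\sigma_t$ with probability $1/(2Zs_k)$, and equals $1-s_k(1-\sigma_t)$ with the same probability. Let $h_t=\omega_1\cdots\omega_t$ and $h_0=1$.

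Independently, draw $t$ uniformly from $\{1,\ldots,T\}$. Put
$$
h=h_{t-1},\qquad\alpha_s=h\cdot(1-s\sigma_t),\qquad\beta_s=h\cdot\big(1-s(1-\sigma_t)\big) ~~ .
$$
One may think of $h$ as a record of decisions on which the pair has agreed, and of coordinate $t$ as the current decision. Note that $\alpha_0=\beta_0=h$.

Finally, draw $k\in\{0,\ldots,L\}$ and $\tau\in\Gamma$ uniformly, and choose uniformly one of the six states
\begin{equation}
\label{eq:six}
(\alpha_\gamma,\beta_{s_k}),\quad(\alpha_{s_k},\beta_\gamma),\quad(\alpha_\tau,\beta_{s_k}),\quad(\alpha_{s_k},\beta_\tau),\quad(\alpha_{s_k},\alpha_{s_k}),\quad(\beta_{s_k},\beta_{s_k}) ~~ .
\end{equation}
Let $\nu_0$ be the distribution of the result. All these states are agreeable. Indeed, the first $t-1$ coordinates of $\sigma$ can be chosen so that $h=1$, and $\sigma_t$ can be chosen in favor of the agent with the larger stake.

\paragraph{The view of one pair.}
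Let $\nu$ be a distribution on the support of $\nu_0$, to be chosen shortly. For any state $x$, consider this experiment: pick $j$ uniformly, put pair $j$ in state $x$, put the other pairs in independent states drawn from $\nu$, and run $f$.

Let $P_x(\sigma)$ be the probability that the output is a candidate $y$ with $y^j=\sigma$. Let $Q_x(\omega)$ be the probability that the output is $(j,\omega)$. Write $\theta_x=\sum_\sigma P_x(\sigma)$ and $\mu_x=\sum_\omega Q_x(\omega)$. The expected distance from the output to $(j,\omega)$ is $2-2V_x(\omega)$, where
\begin{equation}
\label{eq:V}
V_x(\omega)=\langle P_x,\omega\rangle-\frac{\theta_x}2+U_x(\omega),\qquad U_x(\omega)=\sum_{\omega'}Q_x(\omega')\big(1-\|\omega-\omega'\|_\infty\big) ~~ .
\end{equation}
We have $-1/2\leq V_x\leq1$. The function $U_x$ takes values in $[0,\mu_x]$ and is $\mu_x$-Lipschitz. Strategyproofness gives, for all types,
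\begin{equation}
\label{eq:sp}
V_{(\omega,\omega')}(\omega)\geq V_{(\omega'',\omega')}(\omega),\qquad V_{(\omega,\omega')}(\omega')\geq V_{(\omega,\omega'')}(\omega') ~~ .
\end{equation}
If $x$ is agreeable and $\omega$ is one of its two types, then $2-2V_x(\omega)\leq(2-\eps)(1+2\gamma)$. Hence
\begin{equation}
\label{eq:apx}
V_x(\omega)\geq\frac\eps2-2\gamma ~~ .
\end{equation}

We choose $\nu$ so that $\mu_x$ is small and $\theta_x$ is nearly constant. The argument combines the derivative formula of Margulis and Russo (see~\cite{Russo81}) with a penalized maximization in the style of Ekeland~\cite{Eke74}.

\begin{lemma}
\label{lem:avg}
There are a distribution $\nu$ and a number $\bar\theta$ such that $e_x=\mu_x+|\theta_x-\bar\theta|$ satisfies $\sum_x\nu_0(x)e_x\leq4/m$.
\end{lemma}

\begin{proof}
Let $F(\nu)\in[0,1]$ be the probability that $f$ returns a candidate when all pairs have independent states drawn from $\nu$. This is a polynomial in $\nu$, and its derivative in a direction $\xi$ is $m\sum_x\xi(x)\theta_x$. Choose $\nu$ to maximize
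$$
F(\nu)-2\max_x\left|\frac{\nu(x)}{\nu_0(x)}-1\right| ~~ ,
$$
where $x$ ranges over the support of $\nu_0$. Comparison with $\nu_0$ shows that $\nu\geq\nu_0/2$. The $m$ events that the output is a terminal of a given pair are disjoint. Therefore $\sum_x\nu(x)\mu_x\leq1/m$, and so $\sum_x\nu_0(x)\mu_x\leq2/m$.

Let $\bar\theta$ be a median of $\theta_x$ under $\nu_0$. Put $\xi(x)=\nu_0(x)\,\mathrm{sgn}(\theta_x-\bar\theta)$, with the sign of zero chosen in $[-1,1]$ so that $\sum_x\xi(x)=0$. For small $\lambda>0$, the vector $\nu+\lambda\xi$ is a distribution, and its penalty exceeds that of $\nu$ by at most $2\lambda$. By maximality,
$$
m\sum_x\nu_0(x)|\theta_x-\bar\theta|=m\sum_x\xi(x)\theta_x\leq2 ~~ . \qedhere
$$
\end{proof}

Fix this $\nu$. From now on, $\E$ is the expectation over $t$ and $h$. For stakes $\tau,s$, write $x=(\alpha_\tau,\beta_s)$ and define
\begin{align*}
A(\tau,s)&=\E\langle P_x,h\cdot(1-\sigma_t)\rangle ~~ , & W(\tau,s)&=\E\,V_x(h) ~~ ,\\
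B(\tau,s)&=\E\langle P_x,h\cdot\sigma_t\rangle ~~ , & e(\tau,s)&=\E\,e_x ~~ .
\end{align*}
Thus $A$ and $B$, which lie in $[0,1]$, measure how often the current decision favors the first and the second agent. For any stakes $p,p'$, Equation~\eqref{eq:V} yields the following, with all functions evaluated at $(\tau,s)$:
\begin{align}
\big|\E[V_x(\alpha_p)-V_x(\alpha_{p'})]-(p'-p)B\big|&\leq|p'-p|\,e ~~ ,\label{eq:slopeB}\\
\big|\E[V_x(\beta_p)-V_x(\beta_{p'})]-(p'-p)A\big|&\leq|p'-p|\,e ~~ ,\label{eq:slopeA}\\
\big|A+B-W-\bar\theta/2\big|&\leq e ~~ .\label{eq:mass}
\end{align}
Let $e^\alpha_k=\E\,e_{(\alpha_{s_k},\alpha_{s_k})}$ and $e^\beta_k=\E\,e_{(\beta_{s_k},\beta_{s_k})}$. By~\eqref{eq:six} and Lemma~\ref{lem:avg},
\begin{equation}
\label{eq:err}
\err:=\sum_{k=0}^L\left[e(\gamma,s_k)+e(s_k,\gamma)+\sum_{\tau\in\Gamma}\frac{e(\tau,s_k)+e(s_k,\tau)}{m+1}+e^\alpha_k+e^\beta_k\right]\leq\frac{24(L+1)}m ~~ .
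\end{equation}

\paragraph{The two-agent argument.}
Let
$$
\psi(s)=W(0,0)-W(0,s),\qquad\psi'(s)=W(0,0)-W(s,0) ~~ .
$$
By~\eqref{eq:sp}, both quantities are nonnegative. They measure the harm to a neutral agent when its partner reports stake $s$. This harm is small, because it accumulates over the $T$ decisions.

\begin{lemma}
\label{lem:price}
$\displaystyle\sum_{k=1}^L\frac{\psi(s_k)+\psi'(s_k)}{s_k}\leq\frac3m+\err$.
\end{lemma}

\begin{proof}
Let $s=s_k$. We have $h\geq\beta_s$ pointwise and $\|h-\beta_s\|_\infty\leq s$. So~\eqref{eq:sp} and~\eqref{eq:V} give
$$
V_{(h,\beta_s)}(h)\geq V_{(\beta_s,\beta_s)}(h)\geq V_{(\beta_s,\beta_s)}(\beta_s)-s\,\mu_{(\beta_s,\beta_s)} ~~ .
$$
Therefore $\psi(s)\leq W(0,0)-\E\,V_{(\beta_s,\beta_s)}(\beta_s)+s\,e^\beta_k$. The same holds for $\psi'$, with $\alpha$ in place of $\beta$.

Average these $2L$ inequalities with the weights $1/(2Zs_k)$. These are exactly the probabilities with which $h_t$ arises from $h_{t-1}$. Writing $v_i$ for the expectation of $V_{(h_i,h_i)}(h_i)$, we obtain
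$$
\frac1{2Z}\sum_{k=1}^L\frac{\psi(s_k)+\psi'(s_k)}{s_k}\leq\frac1T\sum_{i=1}^T(v_{i-1}-v_i)+\frac{\err}{2Z}\leq\frac3{2T}+\frac{\err}{2Z} ~~ .
$$
The lemma follows because $Z/T\leq1/m$.
\end{proof}

Next we bound what the second agent obtains by doubling its stake against an opponent with stake $\gamma$.

\begin{lemma}
\label{lem:double}
Let $s=s_k$ with $0\leq k<L$, and let $\hat e(\tau)=e(\tau,s)+e(\tau,2s)$. Then
$$
B(\gamma,2s)-B(\gamma,s)\leq\frac{3\psi(2s)+3\eta}s+2\hat e(\gamma)+\frac9m\sum_{\tau\in\Gamma}\hat e(\tau) ~~ .
$$
\end{lemma}

\begin{proof}
Let $u(\tau,s')=\E\,V_{(\alpha_\tau,\beta_{s'})}(\alpha_\tau)$. For $\tau\in\Gamma$, define
$$
g(\tau)=B(\tau,2s)-B(\tau,s),\qquad w(\tau)=W(\tau,s)-W(\tau,2s),\qquad D(\tau)=u(\tau,s)-u(\tau,2s) ~~ .
$$
Write $D_+=\max\{D,0\}$. We first claim that
\begin{equation}
\label{eq:g}
g(\tau)\leq2\hat e(\tau)+\frac{D_+(\tau)}s ~~ .
\end{equation}
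We omit the argument $\tau$ of $g,w,D,\hat e$, and assume that $g\geq2\hat e$, since otherwise there is nothing to prove. A second agent of type $\beta_s$ does not gain by reporting $\beta_{2s}$. By~\eqref{eq:slopeA} and then~\eqref{eq:mass},
$$
w\geq s\big(A(\tau,s)-A(\tau,2s)-\hat e\big)\geq s(w+g-2\hat e) ~~ .
$$
Thus $(1-s)w\geq s(g-2\hat e)\geq0$. As $0<s<1$, this gives $w\geq s(g-2\hat e)$. By~\eqref{eq:slopeB} we have $D\geq w+\tau(g-\hat e)\geq w$, which proves~\eqref{eq:g}.

Now we raise the stake of the first agent in steps of $\eta$. Against $\beta_s$, type $\alpha_\tau$ does not gain by reporting $\alpha_{\tau+\eta}$. Against $\beta_{2s}$, type $\alpha_{\tau+\eta}$ does not gain by reporting $\alpha_\tau$. By~\eqref{eq:slopeB}, these two facts give
\begin{align*}
u(\tau+\eta,s)&\leq u(\tau,s)-\eta\big(B(\tau+\eta,s)-e(\tau+\eta,s)\big) ~~ ,\\
u(\tau+\eta,2s)&\geq u(\tau,2s)-\eta\big(B(\tau,2s)+e(\tau,2s)\big) ~~ .
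\end{align*}
Fix $\tau'\in\Gamma$. Subtract the second inequality from the first, and sum over $\tau\in\Gamma$ with $\tau<\tau'$. We get
$$
D(\tau')\leq D(0)+\eta\sum_{\tau<\tau'}g(\tau)+\eta\big(B(0,s)-B(\tau',s)\big)+\eta\sum_{\tau\in\Gamma}\hat e(\tau) ~~ .
$$
Here $D(0)=\psi(2s)-\psi(s)\leq\psi(2s)$ and $B(0,s)-B(\tau',s)\leq1$. Substituting~\eqref{eq:g}, and using $\eta/s\leq1/m$, we find that
$$
D_+(\tau')\leq K+\frac1m\sum_{\tau<\tau'}D_+(\tau),\qquad\text{where } K=\psi(2s)+\eta+3\eta\sum_{\tau\in\Gamma}\hat e(\tau) ~~ .
$$
By induction, $D_+(i\eta)\leq(1+1/m)^iK$. In particular $D_+(\gamma)\leq3K$. The lemma now follows from~\eqref{eq:g} at $\tau=\gamma$.
\end{proof}

Exchanging the two agents, and the two values of $\sigma_t$, gives the corresponding bound on $A(2s,\gamma)-A(s,\gamma)$, with $\psi'$ in place of $\psi$. Sum both bounds over $k$. Since $\sum_k\eta/s_k\leq2/m$ and $(m+1)/m\leq2$, Lemma~\ref{lem:price} gives
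\begin{align}
\big[B(\gamma,1)-B(\gamma,\gamma)\big]+\big[A(1,\gamma)-A(\gamma,\gamma)\big]
&\leq6\sum_{k=1}^L\frac{\psi(s_k)+\psi'(s_k)}{s_k}+\frac{12}m+36\,\err\notag\\
&\leq\frac{30}m+42\,\err ~~ .\label{eq:total}
\end{align}

It remains to bound the left side from below. Note that $\beta_1=h\cdot\sigma_t$ and $\alpha_1=h\cdot(1-\sigma_t)$. Applying~\eqref{eq:V} and~\eqref{eq:apx} to the agreeable states $(\alpha_\gamma,\beta_1)$ and $(\alpha_1,\beta_\gamma)$, we get
$$
B(\gamma,1)\geq\frac{\bar\theta+\eps}2-2\gamma-e(\gamma,1),\qquad A(1,\gamma)\geq\frac{\bar\theta+\eps}2-2\gamma-e(1,\gamma) ~~ .
$$
On the other hand, $\langle P_x,h\rangle\leq\theta_x$ for every $x$, so $A(\gamma,\gamma)+B(\gamma,\gamma)\leq\bar\theta+e(\gamma,\gamma)$. The left side of~\eqref{eq:total} is therefore at least $\eps-4\gamma-\err$. By~\eqref{eq:err},
$$
\eps\leq\frac{34}m+43\,\err=O\left(\frac{\log n}n\right) ~~ .
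$$
Lemma~\ref{lem:reduction} completes the proof. \qed

\section{Proof of Theorem~\ref{thm:tree_ub}}
\label{app:tree_ub}

We use the following contraction property, which holds in all complete spaces of global nonpositive curvature, and in particular in trees~\cite[Theorem~6.3]{Sturm03}:
\begin{equation}
\label{eq:sturm}
d\big(b(\pi),b(\pi')\big)\leq\mathcal{W}(\pi,\pi') ~~ .
\end{equation}
Here $\mathcal{W}$ is the transportation ($L^1$ Wasserstein) distance. Write
$$
Q=\sum_{j\geq2}q_j\leq\frac1{10},\qquad S=\sum_{j\geq2}q_jd_j=\kappa\|d\| ~~ .
$$

\begin{lemma}
Mechanism~\ref{mech:tree} is SP.
\end{lemma}

\begin{proof}
Let agent $i$ have true location $z$. Move its report $x_i$ at unit speed along the path from $z$ to a false location. The distribution $\pi$ is continuous in $\mathcal{W}$. This includes any moment at which all reports coincide, since $\pi$ is supported on the reports. Apart from finitely many moments, the $d_j$ and $q_j$ are continuously differentiable. So it suffices to show that the cost of $z$ has nonnegative derivative.

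We have $\frac{d}{dt}\|d\|=\frac1\kappa\sum_{j\geq2}q_j\dot d_j$. For each $j\geq 2$ with $d_j>0$, it follows that
$$
\dot q_j=p\,q_j\left(\frac{\dot d_j}{d_j}-\frac1S\sum_{l\geq2}q_l\dot d_l\right) ~~ .
$$
Consequently,
$$
\sum_{j\geq2}|\dot q_j|\,d_j\leq2p\sum_{j\geq2}q_j|\dot d_j|\leq2p\,q_i ~~ .
$$
The last inequality holds for $i\geq2$ because only $d_i$ changes, and for $i=1$ because $Q\leq q_1$.

Since $|d(z,x_j)-d(z,x_1)|\leq d_j$, we have
$$
\frac d{dt}\cost(\pi,z)=q_i+\sum_{j\geq2}\dot q_j\big(d(z,x_j)-d(z,x_1)\big)\geq(1-2p)\,q_i ~~ .
$$
The change in $\pi$ consists of moving the weight $q_i$ at unit speed, and of shifting weight between $x_1$ and each $x_j$ at rate $|\dot q_j|$. So $\pi$ moves at speed at most $(1+2p)q_i$ in $\mathcal{W}$. By~\eqref{eq:sturm}, the same bound applies to the speed of $b(\pi)$. The derivative of the cost is therefore at least
$$
\left(\tfrac12+p\right)(1-2p)\,q_i-\left(\tfrac12-p\right)(1+2p)\,q_i=0 ~~ . \qedhere
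$$
\end{proof}

\begin{lemma}
\label{lem:bary}
Let $r=\opt(\bx)>0$, and let $c$ be an optimal location. Then $d(b(\pi),c)\leq(1-2\kappa/3)\,r$.
\end{lemma}

\begin{proof}
We have $r\leq\max_jd_j\leq2r$, so $\kappa r\leq S\leq r/5$. It is enough to show that $b=b(\pi)$ satisfies $d(b,c)\leq r-2S/3$.

Comparing $\pi$ with the point mass at $x_1$ in~\eqref{eq:sturm} gives $d(b,x_1)\leq S$. Let $v$ be the point of the path from $x_1$ to $c$ that is nearest to $b$. If $v=c$, then $d(b,c)\leq S\leq r-2S/3$. Assume that $v\neq c$, and put $t=d(x_1,v)$ and $g=r-d(x_1,c)\geq0$. Then
\begin{equation}
\label{eq:bc}
d(b,c)\leq r-g-2t+S ~~ .
\end{equation}

The function $\frac12\sum_jq_jd(\cdot,x_j)^2$ is convex on the path from $b$ to $c$, and is minimized at $b$. Its derivative at $v$ in the direction of $c$ is thus nonnegative. Agent $1$ contributes $q_1t$ to this derivative. An agent $j$ that lies in the direction of $c$ contributes $q_j(t-d_j)$.

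Any other agent $j\geq2$ contributes $q_j\,d(v,x_j)$. For such an agent, $d(v,x_j)+d(v,c)=d(x_j,c)\leq r$. Hence $d(v,x_j)\leq g+t$ and $d_j\leq g+2t$.

In both cases, agent $j\geq2$ contributes at most $q_j(2g+3t-d_j)$. Summing the contributions, we obtain
$$
S\leq(1+2Q)\,t+2Qg\leq\frac65t+\frac15g ~~ .
$$
So $2t\geq5S/3-g/3$, and~\eqref{eq:bc} gives $d(b,c)\leq r-2S/3$.
\end{proof}

Every point $y$ has $\mc(y,\bx)\leq r+d(y,c)$, and every report is within distance $r$ of $c$. By Lemma~\ref{lem:bary}, the ratio is at most
$$
2-\left(\tfrac12-p\right)\frac{2\kappa}3=2-\frac{1-2p}{30}\,n^{-1/(1+p)} ~~ .
$$
For $p=\frac12-\frac1{\log_2n}$ we have $\frac1{1+p}=\frac23+O\big(\frac1{\log n}\big)$, which gives the last assertion. \qed

\section{Proof of Theorem~\ref{thm:tree_lb}}
\label{app:tree_lb}

We may assume that $n\geq33$. Let $T=\lfloor\log_{32}(n-1)\rfloor$ and $h_t=(5/3)^t$. The tree has a root $o$, which is joined by an edge of length one to the only vertex $v_0$ of level $0$. For $t<T$, each vertex of level $t$ has $32$ children, joined to it by edges of length $h_{t+1}-h_t=2h_t/3$. Vertices of level $t$ are thus at distance $h_t$ from $o$.

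Let $f$ be an SP mechanism with ratio at most $2-\eps$, where $\eps>0$. In the profile $\bx^0$ there are $32^T$ agents at $v_0$, and the rest, at least one, are at $o$. Given $\bx^t$, with $32^{T-t}$ agents at a vertex $v_t$ of level $t$, obtain $\bx^{t+1}$ by spreading these agents evenly over the children of $v_t$. The \emph{branch} of a child is its subtree together with the open edge joining it to $v_t$. Let $v_{t+1}$ be a child whose branch has the least probability under $f(\bx^{t+1})$. Define
$$
D_t(z)=d(o,z)-\cost(f(\bx^t),z) ~~ .
$$

\begin{lemma}
\label{lem:step}
For $0\leq t<T$ we have $\eps h_{t+1}/2\leq D_t(v_t)$ and $D_{t+1}(v_{t+1})\leq\frac98D_t(v_t)$.
\end{lemma}

\begin{proof}
Only agents at $v_t$ have moved, so $D_{t+1}(v_t)\leq D_t(v_t)$.

Let $r=h_{t+1}/2=5h_t/6$, and let $c$ be the point at distance $r$ from $o$ on the path to $v_t$. We check that all agents of $\bx^{t+1}$ are within distance $r$ of $c$. An agent that is not at $o$ is at a child of some $v_j$ with $j\leq t$. If $h_j\geq r$, its distance from $c$ is $h_{j+1}-r\leq r$. Otherwise its distance is $(r-h_j)+2h_j/3\leq r$.

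The point $c$ is the midpoint of $o$ and $v_{t+1}$, and both of these are occupied. Hence $\opt(\bx^{t+1})=r$, and $\mc(y,\bx^{t+1})\geq r+d(y,c)$ for every $y$. The approximation guarantee now gives $D_{t+1}(c)\geq\eps r$.

Let $q$ be the total probability of the $32$ branches at $v_t$ under $f(\bx^{t+1})$. Fix a facility location $y$, and move a point $z$ away from $o$ at unit speed. The quantity $d(o,z)-d(y,z)$ grows at rate two while $z$ approaches $y$, and is constant otherwise. Moving $z$ from $c$ to $v_t$, a distance of $h_t/6$, shows that
$$
D_t(v_t)\geq D_{t+1}(v_t)\geq\eps r+\frac{q\,h_t}3 ~~ .
$$
This proves the first inequality, and also that $q\,h_t\leq3D_t(v_t)$. Moving $z$ on to $v_{t+1}$ gives
$$
D_{t+1}(v_{t+1})\leq D_{t+1}(v_t)+2\cdot\frac{2h_t}3\cdot\frac q{32}\leq\frac98D_t(v_t) ~~ . \qedhere
$$
\end{proof}

Since $D_0(v_0)\leq1$, Lemma~\ref{lem:step} yields $\eps\,(5/3)^T/2\leq(9/8)^{T-1}$. As $(27/40)^9<1/32$, we conclude that
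$$
\eps\leq2\left(\frac{27}{40}\right)^T\leq2\cdot32^{-T/9}=O(n^{-1/9}) ~~ .
$$
\qed

\end{document}
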